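\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Lo}{\mathbb{L}_0}
\newcommand{\eps}{\epsilon}

\title{The Conformal Limit of Quantum Mechanics\\ on Resolved K\"ahler Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the square-integrable forms on any K\"ahler cone with smooth link carry a unitary $\mathfrak{u}(1,1|2)$ quantum mechanics with discrete spectrum, as proposed by Dorey and Zhang. This theory is unique, and we find the multiplicity of each of its short multiplets. When a resolution of the cone is shrunk, the whole spectrum converges to that of this theory together with finitely many zero modes at the tip. These modes are counted by the Hodge numbers of the exceptional fibre and give an exact correction to the regularised superconformal index. The limiting spectrum is superconformal if and only if the resolution is semismall.
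\end{abstract}

\section{Introduction}

A particle moving on a cone has an $SO(2,1)$ conformal symmetry \cite{DFF,MS}. Supersymmetric models of this kind are studied as candidate duals of $AdS_2$ backgrounds and as light-cone descriptions of higher-dimensional field theories \cite{ABS}. The tip of the cone is singular, so one usually computes on a resolution and assumes that the conformal theory returns when the resolution is shrunk. In this paper we determine when this is true, and what happens otherwise, for all K\"ahler cones with smooth link.

On a K\"ahler cone $X$ of complex dimension $n$, the algebra $\mathfrak{u}(1,1|2)$ acts on differential forms away from the tip \cite{Singleton}. Dorey and Zhang \cite{DZ}, building on the hyperK\"ahler case \cite{BGD}, proposed that $X$ defines a quantum mechanics whose spectrum is a discrete sum of unitary lowest weight representations. They regularised its superconformal index using an equivariant resolution $\pi:\tX\to X$:
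\begin{equation}\label{regindex}
\mathcal{Z}_{\tX}=\sum_{p,q,\lambda}(-1)^{p+q-n}\,y^{p-n/2}\,x^{\lambda}\,\dim H^q(\tX,\Omega^p)_\lambda .
\end{equation}
Here $\lambda$ runs over the weights of a torus $T$ of isometries. The monomial $x^\lambda$ includes a factor $\tau^\kappa$, where $\kappa$ is the charge under the Reeb vector.\footnote{Our $y$, $\kappa$ and $R$ are called $\tilde y$, $d$ and $R^I$ in \cite{DZ}.} As evidence they showed that certain limits of (\ref{regindex}) do not depend on the resolution, and that the full index agrees for all toric crepant resolutions of a toric Calabi-Yau 3-fold. Dorey and Zhao \cite{DZhao} later described the regulated Hamiltonian explicitly. To our knowledge the limit in which the regulator is removed has not been determined. In the related type B models, the index of the singular theory can depend on a choice of self-adjoint extension, and it has been compared with the regularised index in solvable examples \cite{RRS,DMRRS}.

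Our first result is that the proposed theory exists and involves no such choice. The $L^2$ forms on the cone contain exactly one dense unitary $\mathfrak{u}(1,1|2)$ module of smooth forms spanned by states of definite dimension. Its spectrum is discrete, and its primaries are the normalisable closed primitive homogeneous forms (theorem \ref{thm:exist}). The cone need not be Ricci-flat, toric, Gorenstein or quasi-regular.

Our main result concerns the removal of the regulator. Take any asymptotically conical invariant K\"ahler metric on a projective resolution $\tX$, and scale the resolution to zero size. In each sector of fixed bidegree and weight, every eigenvalue converges. The limit is the spectrum of the cone together with
\begin{equation}\label{vpq}
v^{p,q}=\begin{cases}h^{p,q}(E)& p+q\geq n\\ h^{n-p,n-q}(E)& p+q\leq n\end{cases}
\qquad\qquad E=\pi^{-1}(\text{tip})
\end{equation}
neutral zero modes of bidegree $(p,q)$, whose wavefunctions collapse onto the tip (theorem \ref{thm:limit}).

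This has two consequences. The first is that the charged BPS states of the cone are counted by $H^q(\tX,\Omega^p)_\lambda$, for each $p$ and $q$ separately and for every resolution. This fixes the multiplicity of every short multiplet, which an index cannot do. It also gives the index $\mathcal{Z}_X$ of the conformal theory (theorem \ref{thm:index}):
\begin{equation}\label{introindex}
\mathcal{Z}_X=\mathcal{Z}_{\tX}-\sum_{p,q}(-1)^{p+q-n}\,y^{p-n/2}\,v^{p,q}.
\end{equation}
The second is that the limiting spectrum is that of a unitary representation if and only if $\dim_{\mathbb{C}}E\leq n/2$, that is, if and only if $\pi$ is semismall (theorem \ref{thm:semismall}). The extra states are then invariant under the whole algebra, and are singlet ground states of the kind sought in \cite{DZ}. Otherwise some of them have negative dimension. This happens for every toric Calabi-Yau 3-fold with smooth link other than $\mathbb{C}^3$ and the conifold.

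Several ingredients come from geometric analysis. Separation of variables on cones is due to Cheeger \cite{Cheeger80,Cheeger83}, and $L^2$ K\"ahler-Hodge theory for conical singularities was developed in \cite{CheegerK,BLK}. The Witten Laplacian on a cone is known to have discrete spectrum \cite{AC}. Jayasinghe \cite{Jay} has studied the deformed Dolbeault complexes and $L^2$ $\chi_y$ genera of K\"ahler cones, and identified their neutral sector with de Rham cohomology. Short multiplets were related to the Kohn-Rossi cohomology of the link, in four-dimensional theories, in \cite{EST}. Our section \ref{sec:cone} adds the action of the full superalgebra and its uniqueness. The result closest to theorem \ref{thm:limit} is that of Ann\'e and Takahashi \cite{AT}, following \cite{Rowlett}, on conical degenerations of compact Riemannian manifolds. There the limiting boundary condition is described through solutions on the shrinking part, and small non-zero eigenvalues can occur. We use a different argument, which in our setting identifies the boundary condition, excludes small eigenvalues and keeps track of the bidegree.

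Sections \ref{sec:cone} and \ref{sec:reg} construct the conformal and regulated theories. We take the limit in section \ref{sec:limit}, derive its consequences in section \ref{sec:index} and give examples in section \ref{sec:examples}. The link is assumed smooth throughout. This covers the regular, Calabi-Yau and toric cones of \cite{DZ}. Most quiver varieties have singular links, and we make no claim about them.

\section{Superconformal Quantum Mechanics on the Cone}\label{sec:cone}

\subsection{The Algebra}

Let $Y$ be a compact connected Sasaki manifold of dimension $2n-1\geq3$, and let $X^*=\mathbb{R}_+\times Y$ have the K\"ahler metric $g=\dd r^2+r^2g_Y$, with complex structure $I$. We write
\begin{equation}
K=\tfrac12r^2,\qquad \omega=i\partial\db K,\qquad D=r\partial_r=D'+D'',\qquad \xi=I(D),
\end{equation}
where $D'$ and $D''$ have types $(1,0)$ and $(0,1)$. The flow of $D$ is denoted $\phi_s$. Fix a compact torus $T$ of holomorphic isometries which preserves $r$ and whose Lie algebra contains the Reeb vector $\xi$. Then $X=X^*\cup\{o\}$ is a normal affine variety with an algebraic action of $T_{\mathbb{C}}$ \cite{OV,vC}. On forms of $T$-weight $\lambda$, the operator $\hat\kappa=-i\Lie_\xi$ has an eigenvalue $\kappa=\kappa(\lambda)$.

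Let $\dagger$ denote the formal adjoint for $g$, and let $\Box=\{\dd,\dd^\dagger\}$. On forms of bidegree $(p,q)$ and degree $k=p+q$ put
\begin{equation}
W=\Lie_D+n-k,\qquad J_3=\tfrac12(k-n),\qquad R=\tfrac12(p-q),\qquad \Lambda=(\omega\wedge)^\dagger .
\end{equation}
The following differential operators on $X^*$ span the complexification $\mathfrak{g}$ of $\mathfrak{u}(1,1|2)$ \cite{Singleton,DZ}. We list them by their \emph{grade}, which is their eigenvalue under $[W,\,\cdot\,]$:
\begin{equation}
\begin{array}{c|c|c|c|c}
-2&-1&0&1&2\\ \hline
\Box&\partial,\ \db,\ \partial^\dagger,\ \db^\dagger& W,\ J_3,\ \omega\wedge,\ \Lambda,\ R,\ \hat\kappa&\partial K\wedge,\ \db K\wedge,\ \iota_{D'},\ \iota_{D''}&K
\end{array}
\end{equation}
We call the operators of grade $-1$ \emph{lowering supercharges}.

The dimension of a state is measured by the oscillator Hamiltonian $\frac12\Box+K$. We write wavefunctions as $e^{-K}\alpha$, so that $\alpha$ lies in the Hilbert space $\Hs_0$ of forms which are square-integrable for $e^{-2K}\mathrm{vol}_g$. Conjugation by $e^K$ is an automorphism of $\mathfrak g$. With $*$ denoting the formal adjoint in $\Hs_0$, we have
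\begin{equation}\label{adjoints}
\Lo=e^{K}(\tfrac12\Box+K)e^{-K}=W+\tfrac12\Box,\qquad \partial^*=\partial^\dagger+2\iota_{D'},\qquad \db^*=\db^\dagger+2\iota_{D''}.
\end{equation}
Put $N=\Lo+2J_3=\frac12\Box+\Lie_D$. The K\"ahler identities and Cartan's formula give
\begin{equation}\label{susy}
\{\dd,\dd^*\}=2N,\qquad \{\db,\db^*\}=N-\hat\kappa,\qquad \{\partial,\partial^*\}=N+\hat\kappa .
\end{equation}
The superconformal index counts the kernel of $\mathcal{H}=\frac12(N-\hat\kappa)$.

\begin{definition}
A \emph{quantisation} of $X$ is a dense subspace of $\Hs_0$, consisting of smooth forms on $X^*$, which is preserved by $\mathfrak g$, is spanned by eigenvectors of $\Lo$, and satisfies $(A\alpha,\beta)=(\alpha,A^*\beta)$ for all $A\in\mathfrak g$.
\end{definition}

This definition imposes no boundary condition at the tip.

\subsection{Homogeneous Forms}

We say that a smooth form has \emph{dimension} $w\in\mathbb{R}$ if $W\alpha=w\alpha$. Its pointwise norm then scales as $r^{w-n}$, so a non-zero form of dimension $w$ lies in $\Hs_0$ exactly when $w>0$. For $w>0$ let $P_w$ be the space of forms of dimension $w$ killed by $\dd$ and $\dd^\dagger$.

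\begin{lemma}\label{lem:homog}
\begin{enumerate}
\item[(a)] A non-zero $k$-form of dimension $w$ killed by $\dd$ and $\dd^\dagger$ has $|w|\geq|n-k|$. For each $c$, the space $\bigoplus_{0<w\leq c}P_w$ is finite-dimensional.
\item[(b)] The forms obtained from $\bigoplus_wP_w$ by applying $K$, $\dd K\wedge$ and $\iota_D$ repeatedly span a dense subspace of $\Hs_0$.
\item[(c)] Each lowering supercharge maps $P_w$ to $P_{w-1}$ if $w>1$, and to zero if $w\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $m=n-k$ and write $\alpha=r^{w-m}(\varphi+r^{-1}\dd r\wedge\psi)$, where $\varphi$ and $\psi$ are forms on $Y$. The equations $\dd\alpha=\dd^\dagger\alpha=0$ read
\begin{equation}\label{link}
\dd_Y\varphi=0,\qquad \dd_Y\psi=(w-m)\varphi,\qquad \dd_Y^\dagger\psi=0,\qquad \dd_Y^\dagger\varphi=(w+m)\psi .
\end{equation}
So the Hodge Laplacian of $Y$ acts on $\varphi$ and $\psi$ by $w^2-m^2$. Both claims follow because its spectrum is discrete and non-negative.

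(b) There are three families of solutions of (\ref{link}) with $w>0$:
\begin{itemize}
\item $\psi$ is a coexact eigenform with eigenvalue $\mu>0$, $w=\sqrt{\mu+m^2}$ and $\varphi=\dd_Y\psi/(w-m)$;
\item $\varphi$ is harmonic of degree less than $n$, $\psi=0$ and $w=m$;
\item $\psi$ is harmonic of degree at least $n$, $\varphi=0$ and $w=-m$.
\end{itemize}
By Hodge theory the forms $\varphi$ and $\psi$ which occur span a dense space of forms on $Y$. If $\beta$ has positive dimension, completeness of the Laguerre polynomials shows that the closed span of the $K^l\beta$ contains $f(r)\beta$ for every $f\in C_c^\infty(\mathbb{R}_+)$. Apply this to $\alpha$, $\iota_D\alpha$, $\dd K\wedge\alpha$ and $\dd K\wedge\iota_D\alpha$. We obtain all the forms $f\varphi$, $f\psi$, $f\dd r\wedge\varphi$ and $f\dd r\wedge\psi$, which span a dense subspace.

(c) The lowering supercharges are spanned by $\dd$, $\dd^\dagger$, $\dd^c=i(\db-\partial)$ and $\dd^{c\dagger}$. Let $Q$ be one of the last two, and let $\alpha\in P_w$ be a non-zero $k$-form. Since $Q$ anticommutes with $\dd$ and $\dd^\dagger$, both kill $Q\alpha$. This settles the case $w>1$. If $w<1$, then (a) gives $k=n$. The form $Q\alpha$ has degree $n\pm1$ and $|w-1|<1$, so it vanishes by (a).

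If $w=1$, take a cutoff $\chi(r)$ equal to $1$ on $[e^{-L},e^L]$, supported in $[e^{-L-1},e^{L+1}]$, with $|\dd\chi|\leq C/r$. Since $\Box\alpha=0$, in the unweighted norm we have
\[
2L\int_{r=1}|Q\alpha|^2\leq\|Q(\chi\alpha)\|^2\leq(\Box(\chi\alpha),\chi\alpha)=\int|\dd\chi|^2|\alpha|^2 .
\]
The right side is bounded independently of $L$, so $Q\alpha=0$.
\end{proof}

\subsection{Existence and Uniqueness}

Let $\F_w$ be the space of forms of dimension $w$ which are killed by every product of $l$ lowering supercharges with $l\geq w$. We allow $l=0$, so $\F_w=0$ for $w\leq0$. Put $\F=\bigoplus_w\F_w$. In words, $\F$ is spanned by the normalisable homogeneous forms which stay normalisable however often they are lowered.

\begin{theorem}\label{thm:exist}
The space $\F$ is the unique quantisation of $X$. On it, $\Lo$ has positive discrete spectrum with finite multiplicities. It is an orthogonal sum of irreducible unitary lowest weight representations. The primaries of bidegree $(p,q)$ and $\Lo$-eigenvalue $\Delta$ are the closed primitive $(p,q)$-forms of dimension $\Delta>0$, and they have spin $j=\frac12(n-p-q)$.
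\end{theorem}

\begin{proof}
\emph{Invariance.} Let $A\in\mathfrak g$ have grade $a$. Moving generators of non-negative grade to the left, we can write $Q_1\cdots Q_lA$ as a sum of terms which each end in at least $l-a$ lowering supercharges. Here $\Box$ counts as two. Hence $A\F_w\subset\F_{w+a}$.

\emph{Density.} Lemma \ref{lem:homog}(c) gives $P_w\subset\F_w$, so $\F$ is dense by lemma \ref{lem:homog}(b).

\emph{Unitarity.} Every generator is a polynomial in the lowering supercharges and the generators of order zero. So it suffices to integrate a lowering supercharge by parts between $\alpha\in\F_w$ and $\beta\in\F_{w'}$, whose degrees differ by one. The Gaussian removes the term at infinity. The boundary term at small $r$ is $O(r^{w+w'-1})$. For $w<1$ we have $\F_w=P_w$, which contains only $n$-forms by lemma \ref{lem:homog}(a). Thus one of $w,w'$ is at least $1$. The other is positive, so the boundary term tends to zero.

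\emph{Spectrum.} The map $\alpha\mapsto(\dd\alpha,\dd^\dagger\alpha)$ from $\F_w$ to $\F_{w-1}\oplus\F_{w-1}$ has kernel $P_w$. By induction, $\bigoplus_{w\leq c}\F_w$ is finite-dimensional for each $c$. The operator $\Box$ is locally nilpotent on $\F$ and $[W,\Box]=-2\Box$, so
\begin{equation}\label{conj}
\Lo=e^{\Box/4}\,W\,e^{-\Box/4}.
\end{equation}
The eigenspaces of $\Lo$ are therefore the spaces $e^{\Box/4}\F_w$. Taking orthogonal complements in these finite-dimensional spaces decomposes $\F$ into irreducible lowest weight modules.

\emph{Primaries.} A primary is killed by $\Lambda$ and by the lowering supercharges. It is then closed and primitive, and $\Lo=W$ on it. Conversely, a closed primitive form of pure type is killed by $\partial$ and $\db$, and hence by $\partial^\dagger$ and $\db^\dagger$ by the K\"ahler identities. If its dimension is positive, it is a primary in $\F$.

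\emph{Uniqueness.} Let $\F'$ be a quantisation. By unitarity $\Lo=\frac12\{Q,Q^*\}+K$, with $Q=e^K\dd e^{-K}$, is strictly positive on $\F'$. Each lowering supercharge reduces $\Lo$ by one. An eigenvector $\alpha\in\F'$ with eigenvalue $\Delta$ is therefore killed by every product of $l\geq\Delta$ of them. So $e^{-\Box/4}\alpha$ is a finite sum, and it lies in $\F_\Delta$ by (\ref{conj}). Thus each eigenspace of $\F'$ is contained in the corresponding eigenspace of $\F$. These are finite-dimensional and mutually orthogonal, so density forces $\F'=\F$.
\end{proof}

We will need to recognise $N$ as a self-adjoint operator. Because $Y$ has odd dimension, Cheeger's $L^2$ Stokes theorem holds \cite{Cheeger80}: if $\alpha$ and its distributional derivative $\dd\alpha$ lie in $\Hs_0$, then $\alpha$ is a limit in the graph norm of \emph{test forms}, by which we mean smooth forms with compact support in $X^*$. The weight is irrelevant near the tip, and at infinity one uses cutoffs with bounded gradient. It follows that $\dd$ and $\dd^*$, on their maximal domains, are mutually adjoint, so $\mathcal D=\dd+\dd^*$ is self-adjoint on the intersection of these domains. The domain of $\mathcal D^2$ contains the eigenbasis just constructed, and so $\frac12\mathcal D^2$ is the closure of $N|_\F$.

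\subsection{BPS States}

Let $\B^{p,q}_\lambda\subset\F$ be the space of $(p,q)$-forms of weight $\lambda$ killed by $\mathcal H$. By (\ref{susy}) we have $N\geq|\hat\kappa|$, so this space vanishes if $\kappa<0$.

\begin{proposition}\label{prop:bps}
\begin{enumerate}
\item[(a)] BPS states are primitive, and $\B^{p,q}_\lambda$ injects into the Dolbeault cohomology $H^q(X^*,\Omega^p)_\lambda$.
\item[(b)] The BPS states with $\kappa=0$ form $\ker N$. They are the pullbacks of the harmonic forms on $Y$ of degree less than $n$, and they have $\lambda=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Both $\Lambda$ and $\Box$ lower $N-\hat\kappa$ by two, so they kill a BPS state $\alpha$. In particular $\alpha$ is homogeneous. It is also killed by $\db$ and $\db^*$. The two terms of $\db^*\alpha$ in (\ref{adjoints}) have different dimensions, so $\iota_{D''}\alpha=0$. Suppose that $\alpha=\db\beta$ on $X^*$. For real $f\in C_c^\infty(\mathbb{R}_+)$,
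\[
(\alpha,f\alpha)=(\alpha,\db(f\beta))-(\alpha,\db f\wedge\beta)=0,
\]
since the adjoint of $\db f\wedge$ is proportional to $\iota_{D''}$. Hence $\alpha=0$.

(b) If $N\alpha=0$, the same argument shows that $\dd$, $\dd^\dagger$ and $\iota_D$ kill $\alpha$. By (\ref{link}) it is a harmonic form on $Y$, and its dimension $n-k$ must be positive. Conversely, such a form lies in $P_{n-k}$ and is killed by $N$. The connected group $T$ acts trivially on harmonic forms.
\end{proof}

For $p+q<n$ we write $h^{p,q}(Y)=\dim\B_0^{p,q}$, the number of harmonic forms of type $(p,q)$ on $Y$.

\section{Regularisation}\label{sec:reg}

\subsection{Resolutions and Regulated Hamiltonians}

By a \emph{resolution} we mean a projective $T_{\mathbb{C}}$-equivariant morphism $\pi:\tX\to X$, with $\tX$ smooth, which is an isomorphism over $X^*$. We put $E=\pi^{-1}(o)$. The vector fields $D$ and $\xi$ extend to $\tX$, and $r$ extends to a proper continuous function vanishing on $E$.

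We use two standard facts. First, $H^k(\tX)\cong H^k(E)$. Since $\tX$ is smooth and $E$ is compact, this Hodge structure is pure of weight $k$, and it is the image of $H^k(\bar X)$ for any smooth compactification $\bar X$ of $\tX$ \cite{Deligne}. Its Hodge numbers are the $h^{p,q}(E)$ in (\ref{vpq}). The second fact is the following.

\begin{theorem}[Goresky-MacPherson \cite{GM}, see also \cite{Steenbrink}]\label{thm:GM}
For a resolution of an isolated singularity of dimension $n$ with link $Y$, the restriction $H^k(\tX;\mathbb{C})\to H^k(Y;\mathbb{C})$ is surjective for $k<n$ and zero for $k\geq n$.
\end{theorem}

\begin{definition}
A \emph{regulator} is a resolution together with a $T$-invariant K\"ahler metric $\tilde g$ and an invariant moment map $\tilde K$ for $\xi$, so that $\operatorname{grad}\tilde K=D$. We require that as $r\to\infty$
\begin{equation}\label{AC}
|\tilde g-g|_g\to0,\qquad r\,|\nabla^g\tilde g|_g=O(1).
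\end{equation}
\end{definition}

Every asymptotically conical metric satisfies (\ref{AC}), whatever its rate of decay. Every resolution admits a regulator (appendix \ref{app:reg}). For $0<\eps\leq1$ we shrink the resolution to size $\eps$ by setting
\begin{equation}
\sigma_\eps=\phi_{\log(1/\eps)},\qquad g_\eps=\eps^2\sigma_\eps^*\tilde g,\qquad K_\eps=\eps^2\sigma_\eps^*\tilde K .
\end{equation}
The $g_\eps$-gradient of $K_\eps$ is still $D$. From (\ref{AC}) and $D\tilde K=|D|^2_{\tilde g}$ we get $\tilde K-K=o(r^2)$. Hence the following hold, with constants independent of $\eps$:
\begin{itemize}
\item On compact subsets of $X^*$, $g_\eps\to g$ uniformly, with bounded first derivatives.
\item On $\{r\geq\eps\}$ the metrics $g_\eps$ and $g$ are uniformly equivalent. There is $R_0\geq1$ such that $|D|^2_{g_\eps}\geq r^2/2$ for $r\geq R_0$. The norm $|\Lie_Dg_\eps|_{g_\eps}$ is bounded on $\tX$.
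\item $K_\eps\to K$ uniformly where $r$ is bounded, and $K_\eps\geq r^2/4-C$.
\end{itemize}

Let $\Hs_\eps$ be the space of forms on $\tX$ which are square-integrable for $g_\eps$ with weight $e^{-2K_\eps}$. Put $\mathcal D_\eps=\dd+\dd^*$ and $N_\eps=\frac12\mathcal D_\eps^2$. The relations (\ref{susy}) use only the K\"ahler identities and the fact that $D$ is a holomorphic gradient, so they still hold \cite{Witten}. In particular $N_\eps=\frac12\Box_{g_\eps}+\Lie_D$ preserves the bidegree. The metric is complete, so $\mathcal D_\eps$, $\db+\db^*$ and their squares are essentially self-adjoint on compactly supported forms \cite{Chernoff}. The regulated Hamiltonian is $\mathcal H_\eps=\frac12(N_\eps-\hat\kappa)$. This is the model of \cite{DZhao}.

\subsection{The Regulated BPS Spectrum}

Witten's formula reads $2e^{-K_\eps}N_\eps e^{K_\eps}=\Box+|D|^2+\Lie_D+\Lie_D^\dagger$. The sum of the last two terms has order zero and is bounded by a multiple of $|\Lie_Dg_\eps|$. So for $\rho\geq R_0$, uniformly in $\eps$,
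\begin{equation}\label{tail}
\|\alpha\|^2_{\{r\geq\rho\}}\leq C\rho^{-2}\left(\|\dd\alpha\|^2+\|\dd^*\alpha\|^2+\|\alpha\|^2\right).
\end{equation}
Together with Rellich's lemma, this shows that $N_\eps$ has discrete spectrum.

The next lemma confirms that the index of this model is (\ref{regindex}). Part (a) was anticipated in \cite{DZhao}; see \cite{Braverman} for related weighted cohomologies.

\begin{lemma}\label{lem:regbps}
\begin{enumerate}
\item[(a)] The kernel of $\mathcal H_\eps$ on $(p,q)$-forms of weight $\lambda$ is isomorphic to $H^q(\tX,\Omega^p)_\lambda$. In particular this group vanishes if $\kappa<0$.\footnote{We work with analytic cohomology. Its weight spaces agree with the algebraic ones used in \cite{DZ}, by GAGA for the proper map $\pi$ and the positive grading of the coordinate ring of $X$.}
\item[(b)] $\ker N_\eps\cong H^*(\tX;\mathbb{C})$, and the bidegree corresponds to the Hodge decomposition.
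\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since the spectrum is discrete, the kernel is the $\db$-cohomology of $\Hs_\eps$ in weight $\lambda$. Sheaf cohomology is computed by locally square-integrable forms. We claim that if $\alpha$ is such a form, of weight $\lambda$ and with $\db\alpha\in\Hs_\eps$, then $\alpha$ differs from an element of $\Hs_\eps$ by a $\db$-exact form. Applied to closed forms, the claim shows that the natural map between the two cohomologies is surjective. Applied to primitives, it shows that the map is injective.

Let $\chi(r)$ vanish for $r\leq R_0$ and equal $1$ for large $r$. For $b$ of weight $\lambda$ supported in $\{r\geq R_0\}$ define
\[
Gb=2\int_0^\infty e^{s\kappa}\,\phi_{-s}^*\,\iota_{D''}b\ \dd s .
\]
The range of integration is locally bounded. Since $2\{\db,\iota_{D''}\}=\Lie_D-\kappa$, we have $\{\db,G\}b=b$, and so
\[
\alpha=\db G(\chi\alpha)+G\db(\chi\alpha)+(1-\chi)\alpha .
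\]
It remains to show that $G$ is bounded on $\Hs_\eps$. Put $t=\log r$, and let $|\cdot|_{\rm c}$ be the norm of the cylinder metric $\dd t^2+g_Y$. For a $k$-form $b$ as above, $\|b\|^2$ is comparable to $\int e^{2(n-k)t-2K_\eps}|b|^2_{\rm c}\,\dd t\,\mathrm{vol}_Y$. Also $\partial_tK_\eps\geq r^2/2$. After absorbing the weights, the kernel of $G$ along each ray, from radius $r'\geq1$ to radius $e^sr'$, is at most
\[
Cr'e^{Cs}e^{-r'^2u/4}\leq C'e^{Cs}u^{-1/2}e^{-u/8},\qquad u=e^{2s}-1 .
\]
This is integrable in $s$, so $G$ is bounded by Young's inequality. The vanishing for $\kappa<0$ follows from $N_\eps\geq0$.

(b) The same argument with $G=\int_0^\infty\phi_{-s}^*\iota_D\,\dd s$ gives $\ker N_\eps\cong H^*(\tX)$. Choose a smooth equivariant projective compactification $\bar X$. A class of type $(p,q)$ is represented by the restriction of a closed $(p,q)$-form $\theta$ on $\bar X$. As $D$ extends to $\bar X$, the forms $\phi_s^*\theta$ grow at most exponentially in $s$. Thus $\theta$ grows polynomially in $r$ and lies in $\Hs_\eps$. Its projection to $\ker N_\eps$ has the same class and the same bidegree.
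\end{proof}

\section{Removing the Regulator}\label{sec:limit}

\begin{theorem}\label{thm:limit}
Fix a regulator, a bidegree $(p,q)$ and a weight $\lambda$.
\begin{enumerate}
\item[(a)] For every $i$, the $i$-th positive eigenvalue of $N_\eps$ in this sector, counted with multiplicity, converges as $\eps\to0$ to the $i$-th positive eigenvalue of $N$ in the same sector of $\F$.
\item[(b)] All zero modes have $\lambda=0$. In bidegree $(p,q)$, $N_\eps$ has exactly $v^{p,q}$ more zero modes than $N$, where $v^{p,q}$ is given by (\ref{vpq}).
\item[(c)] The extra zero modes may be taken to be those with classes in $\V=\ker\left(H^*(\tX)\to H^*(Y)\right)$. If they are normalised, their norm on $\{r\geq\delta\}$ tends to zero for every $\delta>0$.
\end{enumerate}
\end{theorem}

The main point of the proof is to show that no excited state can collapse onto the tip.

\subsection{Compactness}

We work along an arbitrary sequence $\eps\to0$. As $E$ has measure zero, all our Hilbert spaces consist of forms on $X^*$. There is a unique positive bundle endomorphism $U_\eps$ which maps $\Hs_\eps$ isometrically onto $\Hs_0$. It preserves the bidegree, commutes with $T$, and tends to the identity uniformly on compact subsets of $X^*$. We say that $\alpha_\eps\in\Hs_\eps$ converges strongly or weakly if $U_\eps\alpha_\eps$ does. A fixed test form converges strongly to itself.

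The elliptic estimates for $\mathcal D_\eps$ are uniform on compact subsets of $X^*$. So if $\alpha_\eps$, $\dd\alpha_\eps$ and $\dd^*\alpha_\eps$ are bounded, a subsequence converges in $L^2_{\rm loc}(X^*)$. By (\ref{tail}) no norm escapes to infinity. Near the tip we use the following estimate, which is proved in appendix \ref{app:poincare} using theorem \ref{thm:GM}.

\begin{lemma}\label{lem:poincare}
There is a constant $C$ with the following property. Let $5\eps\leq\delta\leq1$, and let $a$ be a form on $\tX$ supported in $\{r\leq\delta\}$ with $a,\dd a\in\Hs_\eps$. Then there is a closed form $z\in\Hs_\eps$ with
\[
\|a-z\|\leq C\delta\,\|\dd a\| .
\]
\end{lemma}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_\delta=\chi(r/\delta)$.

\begin{proposition}\label{prop:compact}
Suppose that $\alpha_\eps$ is orthogonal to $\ker\dd$ in $\Hs_\eps$, and that $\alpha_\eps$ and $\dd\alpha_\eps$ are bounded. Then a subsequence converges strongly, and its limit is orthogonal to $\ker\dd$ in $\Hs_0$.
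\end{proposition}

\begin{proof}
We have $\dd^*\alpha_\eps=0$, so a subsequence converges locally to some $\alpha\in\Hs_0$. Apply lemma \ref{lem:poincare} to $\chi_\delta\alpha_\eps$, with $\delta\leq\frac12$ and $\eps$ small. Since $\alpha_\eps$ is orthogonal to $z$,
\[
\|\alpha_\eps\|^2_{\{r\leq\delta\}}\leq(\alpha_\eps,\chi_\delta\alpha_\eps-z)\leq C\delta\,\|\dd(\chi_\delta\alpha_\eps)\|\leq C'\left(\delta+\|\alpha_\eps\|_{\{\delta\leq r\leq2\delta\}}\right).
\]
As $\eps\to0$ the right side tends to $C'(\delta+\|\alpha\|_{\{\delta\leq r\leq2\delta\}})$, which tends to zero with $\delta$. So no norm is lost at the tip, and the convergence is strong.

By the $L^2$ Stokes theorem, $\ker\dd\subset\Hs_0$ is the closed span of $\ker N$ and of the forms $\dd\psi$ with $\psi$ a test form. We have $(\alpha,\dd\psi)=\lim(\alpha_\eps,\dd\psi)=0$. By proposition \ref{prop:bps}, $\ker N$ is spanned by harmonic forms $h$ on $Y$ of degree $k<n$. By theorem \ref{thm:GM} there is a smooth closed form $\tilde h$ on $\tX$ equal to $h$ for $r\geq1$. Then $\sigma_\eps^*\tilde h$ is closed and equals $h$ for $r\geq\eps$, and its norm on $\{r\leq\eps\}$ is $O(\eps^{n-k})$. By dominated convergence it tends strongly to $h$. Hence $(\alpha,h)=\lim(\alpha_\eps,\sigma_\eps^*\tilde h)=0$.
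\end{proof}

\subsection{Convergence of the Spectrum}

\begin{proof}[Proof of theorem \ref{thm:limit}]
\emph{Step 1: strong resolvent convergence.} Let $f\in\Hs_0$ and $u_\eps=(\mathcal D_\eps\pm i)^{-1}U_\eps^{-1}f$. Then
\[
\|u_\eps\|^2+\|\dd u_\eps\|^2+\|\dd^*u_\eps\|^2=\|f\|^2 .
\]
Along a subsequence these three forms converge weakly. Pairing with test forms shows that the limits are $u$, $\dd u$ and $\dd^*u$ for some $u$, with derivatives taken as distributions on $X^*$. So $u$ lies in the domain of $\mathcal D$, and $(\mathcal D\pm i)u=f$. The resolvents therefore converge weakly, and hence strongly by the resolvent identity.

Let $0<a<b$, with neither an eigenvalue of $N$. It follows that the spectral projections $\Pi_\eps$ of $N_\eps$ for the interval $(a,b)$ converge strongly to the projection $\Pi$ of $N$. In each sector we thus have $\operatorname{rank}\Pi_\eps\geq\operatorname{rank}\Pi$ for small $\eps$.

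\emph{Step 2: convergence of excited states.} Let $\alpha_\eps$ be normalised eigenforms orthogonal to $\ker\dd$, with bounded eigenvalues $\mu_\eps$. Then $\|\dd\alpha_\eps\|^2=2\mu_\eps$. By proposition \ref{prop:compact}, along a subsequence we have $\mu_\eps\to\mu$, $\alpha_\eps\to\alpha$ strongly and $\dd\alpha_\eps\to\dd\alpha$ weakly. Here $\|\alpha\|=1$ and $\alpha\perp\ker\dd$. The eigenvalue equation gives
\[
(\dd\alpha,\dd\psi)=2\mu\,(\alpha,\psi)
\]
for test forms $\psi$, and hence for all $\psi$ in the domain of $\dd$. So $N\alpha=\mu\alpha$ and $2\mu=\|\dd\alpha\|^2>0$. The norms of $\dd\alpha_\eps$ converge to that of $\dd\alpha$, so $\dd\alpha_\eps$ also converges strongly.

Every eigenform of $N_\eps$ with positive eigenvalue is a sum $\alpha_\eps+\dd\beta_\eps$, where $\alpha_\eps$ and $\beta_\eps$ are orthogonal to $\ker\dd$ and have the same eigenvalue. We conclude that the positive eigenvalues stay away from zero. Moreover, any sequence of normalised eigenforms with bounded positive eigenvalues has a subsequence converging strongly to an eigenform of $N$ with the limiting eigenvalue.

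Strong limits preserve orthonormality. Hence the total rank of $\Pi_\eps$ is at most that of $\Pi$ for small $\eps$. With step 1, the ranks are equal in every sector. This proves (a).

\emph{Step 3: zero modes.} These have $\lambda=0$ because $T$ acts trivially on $H^*(\tX)$. In degree $k\geq n$ the cone has no zero modes, and $\V^k=H^k(\tX)=H^k(E)$ by theorem \ref{thm:GM}. Lemma \ref{lem:regbps}(b) then gives (b) in these degrees.

In degree $k<n$, restriction to $Y$ followed by harmonic projection maps $\ker N_\eps$ onto $\ker N$, with kernel $\V^k$. This map preserves the bidegree. Indeed, $h\in\ker N$ has no $\dd r$ component, so $(\alpha|_Y,h)_Y=\int_{r=1}\langle\alpha,h\rangle_g$, which vanishes if the bidegrees differ. By theorem \ref{thm:GM} and the exact sequence
\[
H^{k-1}(\tX)\to H^{k-1}(Y)\to H^k_c(\tX)\to H^k(\tX)\to H^k(Y),
\]
the Hodge structure $\V^k$ is isomorphic to $H^k_c(\tX)$. This is Poincar\'e dual to $H^{2n-k}(\tX)$, so its $(p,q)$ part has dimension $h^{n-p,n-q}(E)$. This proves (b).

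Finally, take normalised zero modes with classes in $\V$. Any local limit lies in $\Hs_0$ and is killed by $\dd$ and $\dd^*$, so it is a harmonic form on $Y$. Its cohomology class vanishes, because integrals against closed test forms pass to the limit. The limit is therefore zero, and (\ref{tail}) gives (c).
\end{proof}

\section{The Superconformal Index}\label{sec:index}

\subsection{Multiplicities of Short Representations}

Theorem \ref{thm:limit} leaves open the possibility that an excited state reaches the BPS bound only at $\eps=0$. We now show that this does not happen. Let $\mathcal Z_X$ be the index of $\F$, given by (\ref{regindex}) with $\B^{p,q}_\lambda$ in place of the cohomology group. Recall from \cite{DZ} that a multiplet is short when its primary has $\Delta=2j+|\kappa|$.

\begin{theorem}\label{thm:index}
For every resolution, every $p,q$ and every weight with $\kappa>0$,
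\begin{equation}\label{iso}
\B^{p,q}_\lambda\cong H^q(X^*,\Omega^p)_\lambda\cong H^q(\tX,\Omega^p)_\lambda .
\end{equation}
The number of short multiplets in $\F$ with weight $\lambda$, $j=\frac12(n-p-q)$ and $R=\frac12(p-q)$ is
\begin{equation}\label{mult}
M^{p,q}_\lambda=\sum_{i\geq0}(-1)^i\dim H^q(X^*,\Omega^{p+i})_\lambda\qquad(\kappa>0).
\end{equation}
Those with $\kappa<0$ are their complex conjugates. For $\kappa=0$ there are $h^{p,q}(Y)$ short multiplets for each $p+q<n$, and no others. The index $\mathcal Z_X$ is given by (\ref{introindex}).
\end{theorem}

\begin{proof}
By lemma \ref{lem:regbps}, $N_\eps$ has the eigenvalue $\kappa>0$ in this sector with multiplicity $\dim H^q(\tX,\Omega^p)_\lambda$, for every $\eps$. Theorem \ref{thm:limit}(a) and proposition \ref{prop:bps}(a) then give
\[
\dim H^q(\tX,\Omega^p)_\lambda\leq\dim\B^{p,q}_\lambda\leq\dim H^q(X^*,\Omega^p)_\lambda .
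\]
To prove (\ref{iso}) it suffices to show that restriction from $\tX$ to $X^*$ is surjective in weight $\lambda$.

The higher direct images of $\Omega^p$ under $\pi$ are coherent and supported at $o$. So the higher cohomology groups on $\tX$ are finite-dimensional, and Serre duality holds \cite{Serre}: $H_c^{q+1}(\tX,\Omega^p)$ is the topological dual of $H^{n-q-1}(\tX,\Omega^{n-p})$. The latter has no vectors of weight $-\lambda$, by lemma \ref{lem:regbps}(a). Hence $H_c^{q+1}(\tX,\Omega^p)_\lambda=0$.

Now let $\alpha$ be a $\db$-closed form of weight $\lambda$ on $X^*$. Then $\db((1-\chi_1)\alpha)$ has compact support, so it equals $\db\gamma$ for a compactly supported $\gamma$ of weight $\lambda$ on $\tX$. The form $\alpha'=(1-\chi_1)\alpha-\gamma$ is $\db$-closed on $\tX$. The difference $b=\alpha-\alpha'$ vanishes for large $r$, and on $X^*$ it is $\db$ of $-2\int_0^\infty e^{-s\kappa}\phi_s^*\iota_{D''}b\,\dd s$. This proves (\ref{iso}).

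A primary with $\kappa\geq0$ is short exactly when it is BPS. BPS states are primitive and $\db$-closed, so by theorem \ref{thm:exist} the short primaries are the $\partial$-closed BPS states. For $\kappa>0$ the complex $(\B_\lambda^{\bullet,q},\partial)$ is exact, since $\{\partial,\partial^*\}=2\kappa$ on it. Thus $\dim\B^{p,q}_\lambda=M^{p,q}_\lambda+M_\lambda^{p+1,q}$, which gives (\ref{mult}). For $\kappa=0$ every BPS state is closed, and proposition \ref{prop:bps}(b) applies.

The two indices agree for $\kappa>0$ by (\ref{iso}), and both vanish for $\kappa<0$. For $\kappa=0$ they count the zero modes of $N$ and $N_\eps$, so theorem \ref{thm:limit}(b) gives (\ref{introindex}).
\end{proof}

Since $\dim E<n$, we have $v^{0,q}=v^{n,q}=0$. The correction in (\ref{introindex}) therefore does not affect the highest and lowest powers of $y$, which are the coefficients shown to be independent of the resolution in \cite{DZ}.

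\begin{corollary}
The $T$-character of each group $H^q(\tX,\Omega^p)$ depends on the resolution only through the constant $v^{p,q}$. If $X$ is Gorenstein, it is the same for all crepant resolutions.
\end{corollary}

\begin{proof}
The first claim follows from (\ref{iso}), lemma \ref{lem:regbps} and theorem \ref{thm:limit}(b). Crepant resolutions have the same Hodge-Deligne polynomial \cite{Batyrev}. Subtracting that of $X^*$ shows that their fibres $E$ do too. By purity this polynomial determines the $h^{p,q}(E)$.
\end{proof}

At the level of the index, invariance under change of crepant resolution is also known from equivariant elliptic genera \cite{Waelder}.

\subsection{Singlets and Semismall Resolutions}

By theorem \ref{thm:limit}, the joint spectrum of $\mathcal H_\eps$, $J_3$, $R$ and $\hat\kappa$ converges to that of $\F\oplus\V$, where $\mathcal H=\hat\kappa=0$ on $\V$. We call the limit \emph{superconformal} if this is the joint spectrum, with multiplicities, of the same generators in a unitary representation of $\mathfrak{u}(1,1|2)$.

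\begin{theorem}\label{thm:semismall}
Let $e=\dim_{\mathbb{C}}E$.
\begin{itemize}
\item If $e<n/2$, the limit is $\F$. It is superconformal and contains no singlets.
\item If $e=n/2$, the limit is superconformal. It is the sum of $\F$ and one trivial representation for each $e$-dimensional irreducible component of $E$.
\item If $e>n/2$, the limit is not superconformal.
\end{itemize}
\end{theorem}

\begin{proof}
The cohomology of $E$ vanishes above degree $2e$. The group $H^{2e}(E)$ has type $(e,e)$, and its dimension is the number of $e$-dimensional components. So $\V=0$ if $e<n/2$. If $e=n/2$, then $\V=H^n(E)$ and all the charges vanish on it. There are no singlets in $\F$ because $\Lo>0$ there.

If $e>n/2$, there is a state in $\V$ with $2J_3=2e-n>0$. It would have
\[
\Lo=2\mathcal H+\hat\kappa-2J_3=n-2e<0 .
\]
In a unitary representation $\Lo$ is a sum of anticommutators of supercharges with their adjoints, so this is impossible.
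\end{proof}

In the last case one could let the algebra act trivially on $\V$ by hand, but $J_3$ would then differ from the conserved form degree that defines $(-1)^F$ in (\ref{regindex}). In every case $\F$ is recovered by discarding $\V$. The representation theory of \cite{DZ} also allows singlets with $R\neq0$, and we see that these never occur in a superconformal limit.

If $X$ is singular and $\mathbb{Q}$-factorial, the exceptional set of any resolution contains a divisor. For $n\geq3$, no regulator of such a cone has a superconformal limit.

\section{Examples}\label{sec:examples}

\subsection{Toric K\"ahler Cones}

Let $X$ be toric, defined by a cone $\sigma$, and let $T$ be the full torus. Consider a chart of a toric resolution. The weight $\lambda$ part of $\Omega^p$ on it vanishes unless $\langle\lambda,v\rangle\geq0$ for all rays $v$ of the chart. In that case it is the $p$-th exterior power of the annihilator of the rays with $\langle\lambda,v\rangle=0$ \cite{Danilov}. The \v{C}ech complex in weight $\lambda$ is therefore unchanged when $\lambda$ is multiplied by a positive integer. Since the higher cohomology is finite-dimensional, it vanishes for $\lambda\neq0$.

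For a lattice point $\lambda\neq0$ of the dual cone $\sigma^\vee$, let $f(\lambda)$ be the dimension of the smallest face containing it. Then $\dim H^0(\tX,\Omega^p)_\lambda=\binom{f(\lambda)}{p}$, and (\ref{mult}) gives the whole short spectrum with $\kappa>0$:
\begin{equation}
M_\lambda^{p,0}=\binom{f(\lambda)-1}{p-1},\qquad M_\lambda^{p,q}=0\quad(q>0).
\end{equation}
This holds for every toric K\"ahler cone metric on $X$.

\subsection{Toric Calabi-Yau 3-folds}

Suppose that the toric diagram has $s$ vertices and $\ell$ interior lattice points. A crepant resolution has Betti numbers $b_0=1$, $b_2=\ell+s-3$ and $b_4=\ell$, and all its classes have type $(p,p)$. So $v^{1,1}=v^{2,2}=\ell$, and
\begin{equation}
\begin{split}
\mathcal Z_X&=-y^{-3/2}\Big[1+(s-3)y+\sum_{0\neq\lambda\in\sigma^\vee}(1-y)^{f(\lambda)}x^\lambda\Big],\\
\mathcal Z_{\tX}&=\mathcal Z_X-\ell\,\big(y^{-1/2}+y^{1/2}\big).
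\end{split}
\end{equation}

For the conifold, $s=4$ and $\ell=0$. With the Ricci-flat Reeb vector and the flavour fugacities set to one, the bracket is $1+y+4(1-y)\tau^{3/2}+\dots$, which agrees with the expansion of the fixed point formula in \cite{DZ}. The small resolution reproduces the conformal theory exactly.

If $\ell>0$, every resolution contains a compact divisor, and the limit is not superconformal. This includes the $Y^{p,q}$ cones, for which $\ell=p-1$. The only diagrams with smooth link and $\ell=0$ are those of $\mathbb{C}^3$ and the conifold.

The orbifold $\mathbb{C}^3/\mathbb{Z}_3$, with $s=3$ and $\ell=1$, gives an independent check. By uniqueness, $\F$ is the invariant part of the oscillator Fock space on $\mathbb{C}^3$, so the $\tau^0$ term of $\mathcal Z_X$ is $-y^{-3/2}$. The resolution has $E=\mathbb{CP}^2$, and the $\tau^0$ term of $\mathcal Z_{\tX}$ is $-y^{-3/2}(1+y+y^2)$. The two extra states are the ones that the McKay correspondence assigns to the twisted sectors.

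\subsection{The Cotangent Bundle of Projective Space}

The quiver variety $T^*\mathbb{CP}^{m}$ resolves a hyperK\"ahler cone with smooth link and $n=2m$. Here $E=\mathbb{CP}^m$, so the limit is superconformal and $\mathcal Z_{\tX}=\mathcal Z_X+1$. The regulated model has $m+1$ zero modes. Those of type $(p,p)$ with $p<m$ become the primaries of $\frac12$-BPS multiplets of $\F$, with $j=m-p$ and $\Delta=2j$. The remaining one collapses onto the tip and is the unique invariant vacuum.

\appendix

\section{Existence of Regulators}\label{app:reg}

Resolutions exist by functorial desingularisation \cite{Kollar}. The following construction of a metric is standard; compare \cite{vC,CH}. Embed $\tX$ equivariantly in $\mathbb{C}^a\times\mathbb{CP}^b$, where $T$ acts diagonally and the coordinates $z$ on $\mathbb{C}^a$ embed $X$. Give $\mathcal O(1)|_{\tX}$ a $T$-invariant hermitian metric which is the Fubini-Study metric for $r\leq1$ and is invariant under the flow of $D$ for $r\geq2$. Its curvature form $\theta$ satisfies $|\theta|_g+r|\nabla^g\theta|_g=O(r^{-2})$.

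For small $c>0$, let $u$ be a regularised maximum of $K$ and $c(1+|z|^2)$ on $\{r\leq1\}$, extended by $K$ outside. It is smooth on $\tX$, invariant under $T$, and strictly plurisubharmonic on $X^*$. Put
\[
\tilde\omega=i\partial\db u+c'\theta .
\]
Near $E$ this is the restriction of a product K\"ahler form. It is positive elsewhere if $c'>0$ is small, and it satisfies (\ref{AC}). Both terms are multiples of curvatures of invariant metrics on equivariant line bundles, so $\xi$ has an invariant moment map.

\section{The Uniform Poincar\'e Inequality}\label{app:poincare}

We prove lemma \ref{lem:poincare}. On $\{r\leq3\}$ the weight $e^{-2K_\eps}$ is bounded above and below uniformly in $\eps$. Rescaling by $\sigma_\eps$, with $\rho=\delta/\eps$, therefore reduces the lemma to the following statement about the \emph{unweighted} $L^2$ norm of $\tilde g$.

\medskip
\noindent\emph{Let $\rho\geq5$, and let $a$ be a $k$-form supported in $\{r\leq\rho\}$ with $a,\dd a\in L^2$. Then there is a closed $L^2$ form $z$ supported in $\{r\leq3\rho\}$ with $\|a-z\|\leq C\rho\|\dd a\|$, where $C$ is independent of $\rho$.}
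\medskip

On a compact manifold $M$ with boundary, the maximal and minimal $L^2$ de Rham complexes compute absolute and relative cohomology, and so have closed range \cite{BLH}. This gives two facts.
\begin{enumerate}
\item[(i)] A form $b$ with $b,\dd b\in L^2(M)$ lies within $C_M\|\dd b\|$ of a closed form on $M$.
\item[(ii)] If $b$ is supported in the interior, the closed form can be chosen so that its extension by zero is closed.
\end{enumerate}
For $M=\{\rho/3\leq r\leq3\rho\}$, scaling gives $C_M\leq C\rho$.

On $\{r\geq1\}$ define
\[
G_+b=-\int_0^\infty\phi_s^*\iota_Db\ \dd s,\qquad G_-b=\int_0^\infty\phi_{-s}^*\iota_Db\ \dd s .
\]
We use $G_+$ on forms vanishing for large $r$, and $G_-$ on forms vanishing for $r\leq1$. In both cases $\{\dd,G_\pm\}b=b$. With $t=\log r$, the squared norm of a $k$-form on this region is comparable to $\int e^{2(n-k)t}|b|_{\rm c}^2\,\dd t\,\mathrm{vol}_Y$. By Young's inequality, $\int_t^\infty$ is bounded on $L^2(e^{2ct}\dd t)$ for $c>0$, and $\int_0^t$ is bounded for $c<0$. For a $(k+1)$-form $b$ we take $c=n-k$ and $c=n-k-1$ respectively, and find
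\begin{equation}\label{hardy}
\|G_+b\|\leq C\|rb\|\quad(k<n),\qquad\qquad\|r^{-1}G_-b\|\leq C\|b\|\quad(k\geq n).
\end{equation}

\emph{The case $k<n$.} Put $a'=a-\dd\big((1-\chi_1)G_+a\big)$. This differs from $a$ by a closed $L^2$ form supported in $\{r\leq\rho\}$. On $\{r\geq2\}$ it equals $G_+\dd a$, so its norm there is at most $C\rho\|\dd a\|$ by (\ref{hardy}). The same bound then holds for $(1-\chi_2)a'$ and for $\dd(\chi_2a')$. Applying (ii) to $\chi_2a'$ on $\{r\leq5\}$ finishes this case.

\emph{The case $k\geq n$.} By (i), on $\{r\leq5\}$ the form $a$ lies within $C\|\dd a\|$ of a closed form $z_0$. By theorem \ref{thm:GM}, $z_0=\dd\gamma$ on $\{3<r<5\}$ for some $\gamma\in L^2$. Cutting off $\gamma$ gives a closed form on $\tX$ which is supported in $\{r\leq5\}$ and equals $z_0$ on $\{r\leq3\}$. After subtracting it from $a$, we may assume that $\|a\|_{\{r\leq2\}}\leq C\|\dd a\|$.

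The part $\chi_1a$ now satisfies the required bound. The rest, $a'=(1-\chi_1)a$, vanishes for $r\leq1$ and has $\|\dd a'\|\leq C\|\dd a\|$. Put $a''=a'-\dd(\chi_\rho G_-a')$. This is supported in $\{r\leq2\rho\}$. On $\{r\leq\rho\}$ it equals $G_-\dd a'$, so its norm there is at most $C\rho\|\dd a\|$ by (\ref{hardy}). Thus $\chi_{\rho/2}a''$ satisfies the required bound. The remainder $(1-\chi_{\rho/2})a''$ is supported in $\{\rho/2\leq r\leq2\rho\}$. Its exterior derivative has norm at most $C\|\dd a\|$, because $|\dd\chi_{\rho/2}|\leq C/\rho$. Applying (ii) on $\{\rho/3\leq r\leq3\rho\}$ completes the proof. \qed

\end{document}
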